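\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\IMP}{\mathrm{IMP}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\zQ}{\mathbb Q}
\newcommand{\zE}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bo}{\mathbf o}
\newcommand{\bt}{\mathbf t}
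\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\let\Gm=\Gamma
\let\sse=\subseteq

\title{The Ideal Membership Problem without a Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite constraint language $\Gm$, the Ideal Membership Problem $\IMP(\Gm)$ asks whether a given polynomial vanishes on all solutions of a given instance of $\CSP(\Gm)$. Its restrictions to polynomials of bounded degree were recently classified by Rafiey, Soleymani and Jaillet: each of them is in P or is coNP-complete. The complexity of $\IMP(\Gm)$ itself, asked for by Bulatov and Rafiey [STOC'22], has remained open even on the Boolean domain.

We prove that $\IMP(\Gm)$ is solvable in polynomial time if $\Gm$ has a ternary polymorphism that we call a punctured Pixley operation. Unless $\mathrm{FPT}=\mathrm{W}[1]$, this condition is also necessary in two settings. The first consists of all languages over generic domains; such domains exist in every size and include $\{0,1\}$, $\{0,1,2\}$ and $\{0,1,2,3\}$. The second consists of conservative languages over arbitrary finite sets of nonnegative rationals. We also show that the dichotomy is lost when the degree bound is removed. For 2-SAT, instances of size $s$ can be solved in time $s^{O(\log s)}$. Under the Exponential Time Hypothesis this is optimal, and the problem is neither in P nor coNP-complete.
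\end{abstract}

\section{Introduction}

\paragraph{The Ideal Membership Problem.}
In the Ideal Membership Problem (IMP) we have to decide whether a polynomial $f$ can be written as $h_1f_1+\dots+h_kf_k$ for given polynomials $f_1,\dots,f_k$. Over the rationals this problem is EXPSPACE-complete \cite{MM82,Mayr89}. Its easier cases are of interest in proof complexity and optimization, where they are tied to the bit complexity of Sum-of-Squares proofs \cite{OD17,RW17}.

\paragraph{The IMP and the CSP.}
Mastrolilli \cite{Mas21} proposed to look for such cases among the ideals of Constraint Satisfaction Problems. Fix a finite set $D$ of numbers and a finite set $\Gm$ of relations on $D$, called a \emph{constraint language}. An instance $\cP$ of $\CSP(\Gm)$ determines the ideal $\I(\cP)$ of polynomials that vanish on its solutions. The input of $\IMP(\Gm)$ is a pair $(f,\cP)$, where $f$ is given by the list of its terms, and the question is whether $f\in\I(\cP)$. The restriction of this problem to $\deg f\le d$ is denoted by $\IMP_d(\Gm)$. Bulatov and Rafiey \cite[Problem 1.2]{BR22a} asked for which languages $\IMP(\Gm)$, and for which languages $\IMP_d(\Gm)$, can be solved in polynomial time.

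\paragraph{The complexity of the IMP in bounded degree.}
The second question now has a complete answer. Boolean languages were treated in \cite{Mas21,BhM25,BoM26}. On larger domains, algorithms were found for semilattice and dual-discriminator polymorphisms and for linear equations over prime fields \cite{BR22a,BhM25}, and then for affine languages over all finite Abelian groups \cite{BR22b}. Rafiey, Soleymani and Jaillet settled the general case.

\begin{theorem}[\cite{RSJ26}]\label{the:bounded}
For every finite language $\Gm$ over a finite set $D\sse\zQ$ and every $d$, the problem $\IMP_d(\Gm)$ is in P or is coNP-complete. It is in P for every $d$ if $\Gm$ has an idempotent Taylor polymorphism, and otherwise it is coNP-complete for some $d$.
\end{theorem}

\paragraph{Polynomials of unbounded degree.}
These algorithms work in spaces of dimension $n^{\Theta(d)}$, where $n$ is the number of variables. A short polynomial can have large degree, and then even division by a Gr\"obner basis may take exponential time \cite{BR22b}. Special cases of sparse inputs are discussed in \cite{Mas21}, but no classification was known. Bulatov and Rafiey \cite{BR22b} point out that they have no example of a language that is tractable in every fixed degree and intractable without a bound. The affine languages they study already contain one.

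\begin{example}\label{exa:colouring}
Let $\oplus$ be an Abelian group operation on $D=\{0,\dots,k-1\}$, $k\ge3$, with neutral element $0$, and let $\Gm$ consist of the relation $x\oplus z=y$. Given a graph, introduce a constraint $x_u\oplus z_{uv}=x_v$ for each edge $uv$. The monomial $\prod_{uv}z_{uv}$ vanishes on all solutions if and only if the graph is not $k$-colourable. Hence $\IMP(\Gm)$ is coNP-complete, while each $\IMP_d(\Gm)$ is in P by \cite{BR22b}.
\end{example}

\subsection*{Our contribution}

\paragraph{Punctured Pixley operations.}
Throughout the paper $D$ is a finite set of at least two nonnegative rationals, and $N=D\setminus\{0\}$. Example~\ref{exa:colouring} shows that the number $0$ is special for polynomials of large degree. Our tractability criterion reflects this.

\begin{definition}\label{def:pixley}
An idempotent operation $p:D^3\to D$ is a \emph{punctured Pixley operation} if
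\begin{itemize}
\item[(P1)] $p(x,x,y)=p(y,x,x)=y$ for all $x\in N$ and $y\in D$;
\item[(P2)] $p(x,y,x)=x$ for all $x,y\in N$;
\item[(P3)] $p(x,y,z)\in\{x,y,z\}$ for all $x,y,z\in N$.
\end{itemize}
\end{definition}

On $\{0,1\}$ both $x\wedge y\wedge z$ and the minority operation $x+y+z\pmod 2$ are of this kind. On larger domains these two behaviours can be combined, see Example~\ref{exa:mixed}.

\paragraph{The classification.}
Call $D$ \emph{generic} if, for every $n$, the value of a product of $n$ elements of $N$ determines how many times each element occurs in it. Any set whose members are $0$, $1$ or primes is generic, so there are generic domains of every size. Call $\Gm$ \emph{conservative} if it contains every nonempty subset of $N$ as a unary relation. We write $s$ for the size of an instance and ETH for the Exponential Time Hypothesis. Our main result is the following.

\begin{theorem}\label{the:main}
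Let $\Gm$ be a finite constraint language over $D$.
\begin{itemize}
\item[(1)] If $\Gm$ has a punctured Pixley polymorphism, then $\IMP(\Gm)$ is solvable in polynomial time.
\item[(2)] Suppose that $\Gm$ has no such polymorphism, and that $D$ is generic or $\Gm$ is conservative. Then $\IMP(\Gm)$ is not in P unless $\mathrm{FPT}=\mathrm{W}[1]$, and it cannot be solved in time $s^{o(\log s)}$ unless ETH fails. If in addition $0\notin D$, then $\IMP(\Gm)$ is coNP-complete.
\end{itemize}
\end{theorem}

The criterion can be checked by inspecting the ternary operations on $D$. The theorem covers all languages on the standard domains $\{0,\dots,k-1\}$ with $k\le4$, and all conservative languages on the standard domains of every size. It also applies to an arbitrary language in the following sense. Assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, a language stays tractable under every renaming of its nonzero elements by positive rationals if and only if it has a punctured Pixley polymorphism.

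\paragraph{Intermediate problems.}
In view of Theorem~\ref{the:bounded} one might expect coNP-completeness throughout Theorem~\ref{the:main}(2). Under ETH this is false already on two elements.

\begin{theorem}\label{the:boolean}
Let $\Gm$ be a finite constraint language over $\{0,1\}$.
\begin{itemize}
\item[(1)] If $\Gm$ is invariant under $\wedge$ or under the minority operation, then $\IMP(\Gm)$ is in P. Otherwise the lower bounds of Theorem~\ref{the:main}(2) hold for $\IMP(\Gm)$.
\item[(2)] If $\Gm$ is invariant under the majority operation or under $x\vee(y\wedge z)$, then $\IMP(\Gm)$ can be solved in time $s^{O(\log s)}$.
\end{itemize}
In particular, under ETH the IMP for 2-SAT and the IMP for the vertex cover relation $x\vee y$ are neither in P nor coNP-complete.
\end{theorem}

\paragraph{Sums of products of univariate polynomials.}
Let $\IMP^\Pi(\Gm)$ be the version of the problem in which $f$ is given as a sum of products of univariate polynomials. Here the numerical values of the elements of $D$ no longer matter, and we obtain a dichotomy with no side conditions.

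\begin{corollary}\label{cor:products}
Let $\Gm$ be any finite constraint language over $D$. If $\Gm$ has a polymorphism $p$ with $p(x,x,y)=p(y,x,x)=p(y,x,y)=y$ and $p(x,y,z)\in\{x,y,z\}$ for all $x,y,z\in D$, then $\IMP^\Pi(\Gm)$ is in P. Otherwise it is coNP-complete.
\end{corollary}

\paragraph{Methods and related work.}
Our algorithm does not use Gr\"obner bases. For each term of $f$ it retracts the solutions on which this term can be nonzero onto a relation with a Mal'tsev polymorphism. An inclusion--exclusion argument shows that it is enough to test $f$ on these retracts. We then decompose each retract by means of products, disjoint unions and linear systems modulo $2$. The decomposition gives a probability distribution of full support under which $\zE[f^2]$ can be computed exactly.

The closest earlier result is the classification of CSPs with global cardinality constraints by Bulatov and Marx \cite{BM10}. When $0\notin D$ our criterion is equivalent to theirs. Our decomposition extends their non-crossing decomposition to relations that involve $0$, and our two coNP-hardness reductions work by simulating cardinality constraints. The Horn case of the algorithm is close to Mastrolilli's description of Horn ideals by two-term polynomials \cite{Mas21}. We use critical tuples in the spirit of Kearnes and Szendrei \cite{KS12}, and we assemble local Mal'tsev operations by the method of Freese and Valeriote \cite{FV09}. Theorem~\ref{the:boolean}(2) builds on the familiar principle that a nonzero multilinear polynomial with $m$ terms is nonzero at a point within Hamming distance $\log m$ of the all-ones vector; compare \cite{ASS13}. For intermediate problems of a similar nature in other areas see \cite{PY96,IKK20}.

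\paragraph{What remains open.}
We do not classify non-conservative languages over non-generic domains, such as $\{0,\dots,k-1\}$ with $k\ge5$. Example~\ref{exa:nongeneric} shows that multiplicative coincidences can create additional tractable cases. We also do not determine which of the hard problems with $0\in D$ are coNP-complete. On the Boolean domain only the dual Horn languages not covered by Theorem~\ref{the:boolean}(2) are left in this respect.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and the known results we use. Section~\ref{sec:hard} proves Theorem~\ref{the:main}(2). Section~\ref{sec:tame} contains the decomposition theorem, which Section~\ref{sec:solve} uses to prove Theorem~\ref{the:main}(1) and Corollary~\ref{cor:products}. Section~\ref{sec:boolean} proves Theorem~\ref{the:boolean}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The CSP and its ideal}

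We write $[n]=\{1,\dots,n\}$. An instance $\cP$ of $\CSP(\Gm)$ consists of a finite set $X$ of variables and a list of constraints $R(x_1,\dots,x_k)$ with $R\in\Gm$ and $x_1,\dots,x_k\in X$. Its set of solutions is denoted by $\Sol(\cP)\sse D^X$. The ideal $\I(\cP)$ is generated by the polynomials $\prod_{a\in D}(x-a)$, $x\in X$, together with polynomials interpolating the constraints. It consists exactly of the polynomials that vanish on $\Sol(\cP)$, see \cite{BR22b}, and we use only this description.

Polynomials have rational coefficients written in binary. A monomial is written as a product of variables, that is, exponents are in unary. A polynomial can therefore be evaluated on $D^X$ in polynomial time, and $\IMP(\Gm)$ belongs to coNP.

The entries of a tuple $\ba\in D^X$ are denoted by $a_i$. Its restriction to $K\sse X$ is $\ba_K$, and $\ba[k\leftarrow c]$ is the result of replacing $a_k$ by $c$. For $M\sse D^X$ we put $M_K=\pr_KM=\{\ba_K\mid\ba\in M\}$.

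\subsection{Polymorphisms}

A relation is \emph{invariant} under an operation if it is closed under applying the operation coordinatewise. The operations under which all relations of $\Gm$ are invariant are the \emph{polymorphisms} of $\Gm$. They form a \emph{clone} $\Pol(\Gm)$, that is, a set that contains the projections and is closed under composition. An operation $t$ is \emph{idempotent} if $t(x,\dots,x)=x$.

\begin{proposition}[\cite{BR22a}]\label{pro:galois}
If every relation of a finite language $\Delta$ is invariant under $\Pol(\Gm)$, then $\IMP(\Delta)$ reduces to $\IMP(\Gm)$ in polynomial time.
\end{proposition}

We need the tractable half of the CSP dichotomy, in the form conjectured in \cite{BJK05}.

\begin{theorem}[\cite{Bul17,Zhuk20}]\label{the:csp}
Let $p$ be an idempotent polymorphism of a finite language $\Gm$ over $D$. Suppose that $p$ does not act as a projection on any quotient with at least two elements of a subalgebra of $(D;p)$. Then $\CSP(\Gm)$ is in P.
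\end{theorem}

A ternary operation $t$ is \emph{Mal'tsev} if $t(x,x,y)=t(y,x,x)=y$ for all $x,y$. It is \emph{Pixley} if moreover $t(x,y,x)=x$, and it is a \emph{minority} operation if instead $t(x,y,x)=y$. A \emph{congruence} of an algebra is an invariant equivalence relation. It is \emph{proper} if it has at least two classes. In an algebra with a Mal'tsev operation every invariant reflexive binary relation is a congruence, and the join of two congruences is their composition \cite{BS81}. The next statement can be read off Post's lattice.

\begin{lemma}[\cite{Post41}]\label{lem:post}
Suppose that a clone of idempotent operations on a two-element set contains a Mal'tsev operation. Then it contains the minority operation. Moreover, it contains the Pixley operation unless it is generated by the minority operation.
\end{lemma}

\subsection{Complexity assumptions}

An instance of \textsc{Multicoloured Clique} is a graph partitioned into independent sets $U_1,\dots,U_k$, and the question is whether it has a clique of size $k$. This problem is $\mathrm{W}[1]$-complete with parameter $k$ \cite{FHRV09}. ETH implies that satisfiability of 3-CNF formulas with $\ell$ clauses cannot be decided in time $2^{o(\ell)}$ \cite{IPZ01}. In particular, it rules out time $s^{O(\log s)}$ for every coNP-complete problem. We also use the NP-completeness of unweighted \textsc{Max Cut} and of \textsc{Balanced Biclique}, which asks whether a given bipartite graph contains $K_{k,k}$ for a given $k$ \cite{GJ79}.

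\section{Intractable languages}\label{sec:hard}

In this section we prove Theorem~\ref{the:main}(2). We first add unary relations to the language. We then describe two sources of hardness, and show that a language avoiding both has a punctured Pixley polymorphism.

\subsection{Adding unary relations}

For a set $V$ of variables let $\pi(V)=\prod_{x\in V}x$.

\begin{lemma}\label{lem:interpolation}
The monomial $\pi(V)$ takes at most $(|V|+1)^{|D|}$ values on $D^V$. Given a set $W$ of such values, one can construct in time polynomial in $|V|$ a polynomial that, on $D^V$, equals $1$ if $\pi(V)\in W$ and equals $0$ otherwise.
\end{lemma}

\begin{proof}
The value of $\pi(V)$ depends only on how often each element of $D$ is used, and it has $O(|V|)$ bits. Interpolate the indicator of $W$ on these values by a univariate polynomial, and substitute $\pi(V)$ for its variable.
\end{proof}

Let $\Gm^+$ be obtained from $\Gm$ by adding all nonempty subsets of $N$ and, if $0\in D$, the set $\{0\}$. The polymorphisms of $\Gm^+$ are the idempotent polymorphisms of $\Gm$ that return one of their arguments whenever all arguments are nonzero.

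\begin{lemma}\label{lem:plus}
If $D$ is generic or $\Gm$ is conservative, then $\IMP(\Gm^+)$ reduces to $\IMP(\Gm)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $(f,\cP)$ be an instance of $\IMP(\Gm^+)$. If some variables are constrained by $\{0\}$, replace all of them, in $f$ and in $\cP$, by one variable $z$. Then delete these constraints and multiply $f$ by $\prod_{a\in N}(z-a)$. This factor is nonzero exactly when $z=0$, so the answer does not change. If $\Gm$ is conservative we are done.

Suppose that $D$ is generic. For a nonempty $B\sse N$ let $V_B$ be the set of variables constrained by $B$. All of them take values in $B$ if and only if $\pi(V_B)$ equals a product of $|V_B|$ elements of $B$. Delete these constraints and multiply $f$ by the corresponding polynomial from Lemma~\ref{lem:interpolation}. The number of sets $B$ is a constant, so the final product can be expanded in polynomial time.
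\end{proof}

For the rest of this section let $\cC=\Pol(\Gm^+)$.

\subsection{Two sources of hardness}

\begin{lemma}\label{lem:clique}
Let $a,c\in N$ and $b,d\in D$. Suppose that no $t\in\cC$ satisfies both $t(b,a,a)=b$ and $t(c,c,d)=d$.
\begin{itemize}
\item[(1)] $\IMP(\Gm^+)$ is not in P unless $\mathrm{FPT}=\mathrm{W}[1]$, and it cannot be solved in time $s^{o(\log s)}$ unless ETH fails.
\item[(2)] If $b,d\in N$, then $\IMP(\Gm^+)$ is coNP-complete.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cC$ contains the projections, $b\ne a$ and $d\ne c$. The relation
\[
Q=\{(t(b,a,a),\,t(c,c,d))\mid t\in\cC\text{ ternary}\}
\]
contains $(b,c)$, $(a,c)$ and $(a,d)$, but not $(b,d)$. It is invariant under $\cC$, and so are its two projections $Q_1$ and $Q_2$. By Proposition~\ref{pro:galois} we may use all three as constraints. Below, each variable $x_u$ is constrained by $Q_1$ and each variable $y_u$ by $Q_2$. Note that $Q_1=\{a,b\}$ if $b\ne0$, and $Q_2=\{c,d\}$ if $d\ne0$.

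(1) Let $V$ be a set of $x$-variables. If $b=0$, then no variable of $V$ equals $b$ if and only if $\pi(V)\ne0$. If $b\ne0$, the same property is equivalent to $\pi(V)=a^{|V|}$, because $a$ and $b$ are distinct positive numbers. In both cases Lemma~\ref{lem:interpolation} gives a polynomial $E(V)$ that is the indicator of this property. In the same way we get an indicator $E'(V)$ of the property that no variable in a set $V$ of $y$-variables equals $d$.

Take an instance $U_1,\dots,U_k$ of \textsc{Multicoloured Clique} with $n$ vertices. Introduce variables $x_u,y_u$ for each vertex $u$, and a constraint $Q(x_u,y_v)$ for each ordered pair of distinct nonadjacent vertices. For $I\sse[k]$ let $X_I$ and $Y_I$ be the sets of variables $x_u$ and $y_u$, respectively, with $u\in\bigcup_{i\in I}U_i$. Set
\[
f=\sum_{I,J\sse[k]}(-1)^{|I|+|J|}E(X_I)\,E'(Y_J).
\]
This instance is constructed in time $2^{O(k)}n^{O(1)}$. On its solutions we have
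\[
f=\prod_{i=1}^k\bigl(1-E(X_{\{i\}})\bigr)\bigl(1-E'(Y_{\{i\}})\bigr).
\]

Given a clique of size $k$, set $(x_u,y_u)=(b,d)$ on its vertices and $(x_u,y_u)=(a,c)$ elsewhere. This is a solution with $f=1$. Conversely, take a solution with $f\ne0$. For each $i$ there are $u_i,v_i\in U_i$ with $x_{u_i}=b$ and $y_{v_i}=d$. Since $(b,d)\notin Q$, the vertices $u_i$ and $v_j$ are equal or adjacent for all $i,j$. As $U_i$ is independent, $u_i=v_i$. Hence $u_1,\dots,u_k$ form a clique. A polynomial time algorithm for $\IMP(\Gm^+)$ would therefore give $\mathrm{FPT}=\mathrm{W}[1]$.

Next take a 3-CNF formula with $\ell$ clauses, and split the clauses into $k=\lceil\sqrt\ell\,\rceil$ groups of size at most $k$. Let $U_i$ be the set of assignments to the variables of group $i$ that satisfy this group. Join two assignments from different groups if they agree on their common variables. This graph has at most $k8^k$ vertices, and it has a clique of size $k$ exactly when the formula is satisfiable. The resulting IMP instance has size $s\le2^{O(k)}$. An algorithm with running time $s^{o(\log s)}$ would thus decide satisfiability in time $2^{o(\ell)}$.

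(2) Take a bipartite graph with parts $U,U'$ and a number $k\le\min(|U|,|U'|)$. Introduce the constraints $Q(x_u,y_v)$ for all nonadjacent $u\in U$, $v\in U'$. By Lemma~\ref{lem:interpolation} we can construct the indicator $f$ of the condition
\[
\prod_{u\in U}x_u=a^{|U|-k}b^k\quad\text{and}\quad\prod_{v\in U'}y_v=c^{|U'|-k}d^k.
\]
It says that exactly $k$ of the $x_u$ equal $b$ and exactly $k$ of the $y_v$ equal $d$. So a solution with $f\ne0$ exists if and only if the graph contains $K_{k,k}$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $a,b\in N$ be distinct. If the restriction of $\cC$ to $\{a,b\}$ is generated by the minority operation, then $\IMP(\Gm^+)$ is coNP-complete.
\end{lemma}

\begin{proof}
The relation $T=\{(a,a,a),(a,b,b),(b,a,b),(b,b,a)\}$ is invariant under the minority operation, hence under $\cC$, and so we may use it as a constraint. Given a graph with $n$ edges and a number $k$, introduce a constraint $T(x_u,x_v,z_{uv})$ for every edge $uv$. Solutions correspond to cuts, and $\prod_{uv}z_{uv}=a^{n-j}b^j$ on a cut of size $j$. These values are distinct for distinct $j$. By Lemma~\ref{lem:interpolation} we can construct a polynomial that is nonzero exactly on the cuts of size at least $k$.
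\end{proof}

\subsection{Constructing a punctured Pixley operation}

\begin{proposition}\label{pro:construct}
Suppose that the following two conditions hold.
\begin{itemize}
\item[(a)] For all $a,c\in N$ and $b,d\in D$, some $t\in\cC$ satisfies $t(b,a,a)=b$ and $t(c,c,d)=d$.
\item[(b)] There is no two-element subset of $N$ on which the restriction of $\cC$ is generated by the minority operation.
\end{itemize}
Then $\cC$ contains a punctured Pixley operation.
\end{proposition}

\begin{proof}
Every ternary member of $\cC$ is idempotent and satisfies (P3). We use the following observation several times.
\begin{quote}
$(*)$ Let $t\in\cC$, $x\in N$, $y\in D$, and let $y'$ be $t(y,x,x)$ or $t(x,x,y)$. Then $y'\in N$ or $y'=y$.
\end{quote}
For $y=0$ this is trivial, and for $y\ne0$ it follows from (P3).

\medskip\noindent
{\sc Claim 1.} Some $m\in\cC$ satisfies (P1).

\smallskip
For $S,T\sse N\times D$, say that $t$ \emph{serves} $(S,T)$ if $t(b,a,a)=b$ for all $(a,b)\in S$ and $t(c,c,d)=d$ for all $(c,d)\in T$. We show by induction on $|S|+|T|$ that every pair $(S,T)$ is served by a member of $\cC$. If $|S|,|T|\le1$, this follows from (a). Reversing the order of the arguments interchanges $S$ and $T$, so we may assume $|S|\ge2$.

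Pick $(a,b)\in S$, let $t$ serve $(S\setminus\{(a,b)\},T)$, and put $b'=t(b,a,a)$. If $b'=b$ we are done. Otherwise $b'\in N$ by $(*)$, and by induction some $u\in\cC$ serves $(\{(b',b)\},T)$. Consider
\[
r(x,y,z)=u\bigl(x,\,t(x,y,y),\,t(x,y,z)\bigr).
\]
We have $r(b,a,a)=u(b,b',b')=b$. For every other $(a_1,b_1)\in S$ we have $r(b_1,a_1,a_1)=u(b_1,b_1,b_1)=b_1$. For $(c,d)\in T$ we have $r(c,c,d)=u(c,c,d)=d$. So $r$ serves $(S,T)$. The case $S=T=N\times D$ is the claim.

\medskip\noindent
{\sc Claim 2.} For every ternary $t\in\cC$ there is $\hat t\in\cC$ that satisfies (P1) and is Pixley on each two-element subset of $N$ on which $t$ is Pixley.

\smallskip
Put
\[
t'(x,y,z)=m\bigl(x,\,t(x,y,y),\,t(x,y,z)\bigr),\qquad
\hat t(x,y,z)=m\bigl(t'(x,y,z),\,t'(y,y,z),\,z\bigr).
\]
Let $x\in N$ and $y\in D$. With $y'=t(y,x,x)$, observation $(*)$ gives $t'(y,x,x)=m(y,y',y')=y$. Hence $\hat t(y,x,x)=m(y,x,x)=y$. With $y''=t'(x,x,y)$, it gives $\hat t(x,x,y)=m(y'',y'',y)=y$. This proves (P1). If $t$ is Pixley on $\{a,b\}\sse N$, then $t'(a,b,a)=m(a,a,a)=a$ and $t'(b,b,a)=m(b,b,a)=a$. So $\hat t(a,b,a)=a$, and by symmetry $\hat t(b,a,b)=b$. The claim follows.

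\medskip
Among the members of $\cC$ satisfying (P1), choose $p$ that is Pixley on as many two-element subsets of $N$ as possible. Suppose that it is not Pixley on $\{a,b\}\sse N$. By (b) and Lemma~\ref{lem:post}, some $u\in\cC$ is Pixley on $\{a,b\}$. By Claim~2 we may assume that $u$ satisfies (P1). Put
\[
h(x,y,z)=p(x,p(x,y,z),z),\qquad t(x,y,z)=u(x,h(x,y,z),z).
\]
For $x,z\in N$ we have $h(x,x,z)=x$ and $h(x,z,z)=z$, so $t$ is Mal'tsev on $N$. If $p$ is Pixley on $\{x,y\}\sse N$, then $h(x,y,x)=x$ and so $t(x,y,x)=x$. If $\{x,y\}=\{a,b\}$, then $h(x,y,x)\in\{a,b\}$ and again $t(x,y,x)=x$. Thus $\hat t$ contradicts the choice of $p$. Therefore $p$ satisfies (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(2)]
By Lemma~\ref{lem:plus} it suffices to prove the statements for $\Gm^+$. One of the two conditions of Proposition~\ref{pro:construct} fails. If (a) fails, we apply Lemma~\ref{lem:clique}, whose second part applies whenever $0\notin D$. If (b) fails, the problem is coNP-complete by Lemma~\ref{lem:cut}, and this implies both lower bounds.
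\end{proof}

The hypothesis that $D$ is generic or $\Gm$ is conservative cannot simply be dropped.

\begin{example}\label{exa:nongeneric}
Let $D=\{0,\dots,6\}$ and let $\Gm$ consist of the relation $\{(ab,a,b)\mid a\in\{1,2\},\ b\in\{1,3\}\}$. A punctured Pixley operation maps the tuples $(2,2,1),(1,1,1),(3,1,3)$ to a tuple $(e,2,3)$ with $e\le3$, so it is not a polymorphism. On the other hand, every constrained variable factors uniquely as $x=x'x''$ with $x'\in\{1,2\}$ and $x''\in\{1,3\}$. The constraints only identify these factors or set them to $1$. On a uniformly random solution each monomial is therefore a product of functions of independent random variables. So $\zE[f^2]$ can be computed efficiently, and $\IMP(\Gm)$ is in P.
\end{example}

\section{Tame relations}\label{sec:tame}

In Section~\ref{sec:solve} we will reduce the IMP to testing a polynomial on relations of the following kind.

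\begin{definition}
Let $M\sse D^X$ be nonempty, and let $A_i=\pr_iM$. The relation $M$ is \emph{tame} with respect to operations $q_i:A_i^3\to A_i$, $i\in X$, if
\begin{itemize}
\item[(1)] each $q_i$ is Mal'tsev on all of $A_i$, and satisfies (P2) and (P3) on the nonzero elements of $A_i$;
\item[(2)] for all $\ba,\bb,\bc\in M$ the tuple $q(\ba,\bb,\bc)=(q_i(a_i,b_i,c_i))_{i\in X}$ belongs to $M$.
\end{itemize}
\end{definition}

Throughout this section $M$ is a tame relation, and $A_i$ is regarded as an algebra with the operation $q_i$.

\subsection{Components and blocks}

\begin{lemma}\label{lem:largest}
If $|A_i|>1$, then $A_i$ has a largest proper congruence $\mu_i$.
\end{lemma}

\begin{proof}
It suffices to show that the join of two proper congruences $\alpha,\beta$ is proper. Suppose it is not. Then their composition is the full relation, so every $\alpha$-class meets every $\beta$-class. Choose distinct $\alpha$-classes $B,B'$ and distinct $\beta$-classes $C,C'$ with $0\notin B$ and $0\notin C$. Take $a\in B\cap C'$, $b\in B\cap C$ and $c\in B'\cap C$. These elements are nonzero. The element $q_i(a,b,c)$ is $\alpha$-related to $q_i(b,b,c)=c$ and $\beta$-related to $q_i(a,b,b)=a$. So it lies in $B'\cap C'$ and differs from $a,b,c$. This contradicts (P3).
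\end{proof}

For $k\in K\sse X$ put
\[
\lambda^K_k=\{(b_k,c_k)\mid\bb,\bc\in M_K\text{ agree outside }k\}.
\]
This relation is reflexive and invariant, so it is a congruence of $A_k$. We omit $K$ when it is clear from the context. It has the following replacement property:
\begin{equation}\label{eq:replace}
\ba\in M_K\ \text{ and }\ (a_k,e)\in\lambda_k\quad\Longrightarrow\quad\ba[k\leftarrow e]\in M_K.
\end{equation}
Indeed, take $\bb,\bc\in M_K$ that agree outside $k$ and have $b_k=e$, $c_k=a_k$. Then $q(\bb,\bc,\ba)=\ba[k\leftarrow e]$.

A coordinate $i$ is \emph{constant} if $|A_i|=1$. Call two nonconstant coordinates $i,j$ equivalent if
\[
(a_i,b_i)\in\mu_i\iff(a_j,b_j)\in\mu_j\qquad\text{for all }\ba,\bb\in M.
\]
The equivalence classes are the \emph{components} of $M$.

\begin{lemma}\label{lem:pairs}
If $i$ and $j$ lie in different components, then $M_{\{i,j\}}=A_i\times A_j$.
\end{lemma}

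\begin{proof}
Let $K=\{i,j\}$ and suppose $M_K\ne A_i\times A_j$. By \eqref{eq:replace} both $\lambda_i$ and $\lambda_j$ are proper. Let $\ba,\bb\in M$. If $(a_i,b_i)\in\lambda_i$, then $(b_i,a_j)\in M_K$ by \eqref{eq:replace}, and so $(a_j,b_j)\in\lambda_j$. The converse holds by symmetry. Hence $M_K$ induces an isomorphism $A_i/\lambda_i\to A_j/\lambda_j$. It carries the largest proper congruence $\mu_i/\lambda_i$ to $\mu_j/\lambda_j$. So $i$ and $j$ lie in the same component.
\end{proof}

Let $C$ be a component. Partition $M_C$ according to the $\mu_i$-class of the $i$-th entry. This partition does not depend on $i\in C$, and we call its parts the \emph{blocks} of $C$. The operation $q$ induces an operation on the set of blocks, and the resulting algebra is isomorphic to $A_i/\mu_i$ for each $i\in C$. Call $C$ \emph{affine} if it has two blocks and the induced operation is the minority operation.

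\begin{lemma}\label{lem:zero-class}
If $C$ is affine, then $\{0\}$ is a class of $\mu_i$ for every $i\in C$.
\end{lemma}

\begin{proof}
Otherwise the two classes of $\mu_i$ contain nonzero elements $a$ and $b$, respectively. By (P2) we have $q_i(a,b,a)=a$, whereas the minority operation returns the class of $b$.
\end{proof}

\subsection{The decomposition}

A tuple $\bt\in\prod_{k\in K}A_k$ is \emph{critical} if $\bt\notin M_K$ and for each $k\in K$ there is a tuple $\bt^k\in M_K$ that agrees with $\bt$ outside $k$. In this case no coordinate of $K$ is constant, and by \eqref{eq:replace}
\begin{equation}\label{eq:critical}
(t_k,t^k_k)\notin\lambda_k\qquad\text{for all }k\in K.
\end{equation}

\begin{lemma}\label{lem:critical}
Let $\bt$ be a critical tuple on $K$, where $|K|\ge3$, and let $k\in K$.
\begin{itemize}
\item[(1)] The element $q_k(t_k,t^k_k,t_k)$ is not $\lambda_k$-related to $t_k$. In particular, one of $t_k$ and $t^k_k$ is $0$.
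\item[(2)] If $K$ is not contained in one component, then $\lambda_k=\mu_k$ and the component of $k$ is affine.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take two further coordinates $j,l\in K$. The tuple $\bu=q(\bt^j,\bt^k,\bt^l)\in M_K$ has
\[
u_j=t^j_j,\qquad u_l=t^l_l,\qquad u_k=q_k(t_k,t^k_k,t_k),
\]
and it agrees with $\bt$ elsewhere. If $(u_k,t_k)\in\lambda_k$, then $\bv=\bu[k\leftarrow t_k]$ lies in $M_K$. But $q(\bt^j,\bv,\bt^l)=\bt\notin M_K$, a contradiction. The second assertion now follows from (P2).

(2) Choose $l\in K$ outside the component of $k$, and let $e\in A_k$ be arbitrary. By Lemma~\ref{lem:pairs} there is $\bz\in M_K$ with $z_k=e$ and $z_l=t^l_l$. Put $\bu=\bz[l\leftarrow t_l]$. By \eqref{eq:critical} applied to $l$, we have $\bu\notin M_K$. Put $\bu^l=\bz$, and $\bu^j=q(\bt^j,\bt^l,\bz)$ for $j\ne l$. For such $j$ the $l$-th entry of $\bu^j$ is $q_l(t_l,t^l_l,t^l_l)=t_l$. Its $i$-th entry for $i\notin\{j,l\}$ is $q_i(t_i,t_i,z_i)=z_i$. So $\bu^j$ agrees with $\bu$ outside $j$, and $\bu$ is a critical tuple with $u_k=e$.

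Suppose $e\ne0$. Then $u^k_k=0$ by (1), that is, $\bu^k=\bz[k\leftarrow0][l\leftarrow t_l]$. Let $\bar e$ be any nonzero element of $A_k$, with corresponding tuples $\bar\bz$ and $\bar\bu^k$. The Mal'tsev identities give
\[
q(\bar\bz,\bar\bu^k,\bu^k)=\bz[k\leftarrow\bar e].
\]
Hence $(e,\bar e)\in\lambda_k$. Since $\lambda_k$ is proper by \eqref{eq:critical}, its classes are $\{0\}$ and $A_k\setminus\{0\}$. In particular, $\lambda_k=\mu_k$.

Finally, for each $e\in A_k$ apply \eqref{eq:critical} and (1) to the critical tuple $\bu$. They show that both $e'=u^k_k$ and $q_k(e,e',e)$ lie in the class that does not contain $e$. So $q_k$ induces the minority operation on $A_k/\mu_k$.
\end{proof}

Label the two blocks of each affine component by the elements of $\mathrm{GF}(2)$. If $\ba_C\in M_C$ for all components $C$, let $\beta(\ba)$ be the vector of labels of the blocks containing $\ba_C$, where $C$ ranges over the affine components. The set $L=\beta(M)$ is closed under the coordinatewise minority operation, so it is an affine space over $\mathrm{GF}(2)$.

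\begin{theorem}\label{the:decomposition}
A tuple $\ba\in\prod_{i\in X}A_i$ belongs to $M$ if and only if $\ba_C\in M_C$ for every component $C$ and $\beta(\ba)\in L$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold and $\ba\notin M$. Choose a minimal set $K$ with $\ba_K\notin M_K$. Then $\ba_K$ is critical. The set $K$ has no constant coordinates and is not contained in one component, so $|K|\ge3$ by Lemma~\ref{lem:pairs}. By Lemma~\ref{lem:critical}, each $k\in K$ lies in an affine component and satisfies $\lambda^K_k=\mu_k$.

Take $\bb\in M$ with $\beta(\bb)=\beta(\ba)$. Then $(b_k,a_k)\in\lambda^K_k$ for all $k\in K$. By \eqref{eq:replace} we can change $\bb_K$ into $\ba_K$ one coordinate at a time without leaving $M_K$. This is a contradiction.
\end{proof}

\subsection{Computing expectations}

A \emph{product function} with \emph{support} $S\sse X$ is a function $g(\ba)=\prod_{i\in S}h_i(a_i)$, where each $h_i:D\to\zQ$ is given by its table, and $h_i(0)=0$ if $0\in D$. Every monomial is a product function, and so is the product of two product functions. An \emph{extension oracle} for $M$ decides, for given $K\sse X$ and $\bt\in D^K$, whether $\bt\in M_K$.

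\begin{proposition}\label{pro:moments}
There is a probability distribution with support exactly $M$ that has the following property. Given the operations $q_i$ and an extension oracle for $M$, the expectation of any product function can be computed exactly in polynomial time.
\end{proposition}

\begin{proof}
\emph{The distribution.} A block $B$ of a component $C$ has the form $M_C\cap\prod_{i\in C}A'_i$, where $A'_i=\pr_iB$ is a class of $\mu_i$. Since $q_i$ is idempotent, $A'_i$ is closed under $q_i$. So $B$ is again a tame relation, and $|A'_i|<|A_i|$. We may therefore assume by recursion that a distribution has been defined on every block.

To sample from $M$, choose a uniformly random point of $L$. It selects a block in each affine component. Independently, select a uniformly random block in each of the other components. Then sample independently from each selected block, and give the constant coordinates their only values. By Theorem~\ref{the:decomposition} the support of this distribution is exactly $M$.

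The recursion has depth at most $|D|$. On each level a coordinate occurs in at most $|D|$ relations, because its sets of values in them are disjoint. Thus there are $O(|X|)$ relations in all.

\emph{Finding the decomposition.} The oracle gives the unary and binary projections of $M$. From these and the operations $q_i$ we find the congruences $\mu_i$, the components, the sets $A'_i$ of each block, and the list of affine components. A nonempty partial tuple on $C$ extends to the block $B$ if and only if its entries lie in the sets $A'_i$ and it extends to $M$. So we also have an extension oracle for each block.

To find $L$, fix one coordinate $i$ in each affine component and one representative of each class of $\mu_i$. By Theorem~\ref{the:decomposition}, a partial vector of labels extends to a point of $L$ if and only if the corresponding partial tuple of representatives extends to $M$. Using this test, find a point $z\in L$ entry by entry. Then, for each $j$ for which $(z_1,\dots,z_{j-1},z_j+1)$ extends to a point of $L$, find such a point $z^j$. The vectors $z^j-z$ form an echelon basis of the linear space $L-z$.

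\emph{Expectations.} Let $g$ be a product function with support $S$. On $M$ it is a constant times $\prod_Cg_C$, where $g_C$ collects the factors with indices in the component $C$. Let $e_B$ be the expectation of $g_C$ on a block $B$ of $C$, computed recursively. By independence, each non-affine component contributes to $\zE[g]$ the factor equal to the average of $e_B$ over its blocks.

An affine component disjoint from $S$ has $g_C=1$. Suppose that an affine component $C$ contains some $i\in S$. By Lemma~\ref{lem:zero-class} the $i$-th entry is $0$ throughout one block of $C$, so $g_C$ vanishes on that block. Let $B_C$ be the other block. The affine components together contribute the factor
\[
\Pr\bigl[\text{$B_C$ is selected for every affine $C$ meeting $S$}\bigr]\cdot
\prod_{\substack{C\text{ affine}\\ C\cap S\ne\emptyset}}e_{B_C}.
\]
The probability is the fraction of points of $L$ with certain prescribed entries, and Gaussian elimination computes it.

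At each level the result is a product of polynomially many sums of boundedly many numbers. Bit lengths thus grow by a polynomial factor per level, and the number of levels is bounded.
\end{proof}

\section{Solving the IMP}\label{sec:solve}

In this section we prove a stronger form of Theorem~\ref{the:main}(1). It also solves, without a degree bound, the problem $\chi\IMP(\Gm)$ of \cite{BR22a}, in which the coefficients of the input polynomial are unknown.

\begin{theorem}\label{the:algorithm}
Suppose that $\Gm$ has a punctured Pixley polymorphism. Given an instance $\cP$ of $\CSP(\Gm)$ and product functions $g_1,\dots,g_m$, one can compute in polynomial time a basis of the space of all $(c_1,\dots,c_m)\in\zQ^m$ for which $\sum_jc_jg_j$ vanishes on $\Sol(\cP)$.
\end{theorem}

\begin{example}\label{exa:mixed}
Let $D=\{0,\dots,k-1\}$, $k\ge3$. Let $p$ be the minimum on triples from $\{0,1\}$ and the minority operation on triples from $\{0,2\}$. On all other triples let $p(x,y,z)$ be $z$ if $x=y$, and $x$ otherwise. This is a punctured Pixley operation. It preserves Horn clauses on $\{0,1\}$, parity equations on $\{0,2\}$, and graphs of permutations of $N$. It also preserves constraints that impose a parity equation on $\{0,2\}$ only when a variable with values in $\{0,1\}$ equals $1$.
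\end{example}

Fix a punctured Pixley polymorphism $p$ of $\Gm$. It is also a polymorphism of $\Gm^+$.

\begin{lemma}\label{lem:oracle}
$\CSP(\Gm^+)$ is solvable in polynomial time.
\end{lemma}

\begin{proof}
Take two distinct classes of a congruence of a subalgebra of $(D;p)$. One of them contains an element $a\ne0$. Let $b$ be in the other. Since $p(a,a,b)=p(b,a,a)=b$, the operation $p$ is not a projection on the quotient. Now apply Theorem~\ref{the:csp}.
\end{proof}

\subsection{Normalizing the polymorphism}

\begin{lemma}\label{lem:normal}
Suppose $0\in D$. There are a set $H\sse N$ and operations $q,\sigma\in\Pol(\Gm^+)$ such that
\begin{itemize}
\item[(1)] $q$ is a punctured Pixley operation, and $q(0,0,a)=q(a,0,0)=a$ for all $a\in D\setminus H$;
\item[(2)] $\sigma(x,y)=0$ if $x=0$ and $y\in H$, and $\sigma(x,y)=y$ in all other cases.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
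p'(x,y,z)=p\bigl(p(x,y,z),\,p(y,y,z),\,z\bigr),\qquad
q(x,y,z)=p'\bigl(x,\,p'(x,y,y),\,p'(x,y,z)\bigr).
\]
For $x\in N$ and $y\in D$ we have $p'(x,x,y)=p(y,y,y)=y$ and $p'(y,x,x)=p(y,x,x)=y$. For $x,y\in N$ we have $p'(x,y,x)=p(x,x,x)=x$. Idempotence and (P3) are preserved by composition, so $p'$ is a punctured Pixley operation. Moreover, $p'(0,0,a)=p(u,u,a)$ with $u=p(0,0,a)$. This equals $a$ if $u\ne0$ and equals $0$ if $u=0$. Hence $p'(0,0,a)\in\{0,a\}$.

The passage from $p'$ to $q$ is the mirror image of the passage from $p$ to $p'$. So $q$ is a punctured Pixley operation with $q(a,0,0)\in\{0,a\}$. Also $q(0,0,a)=p'(0,0,p'(0,0,a))\in\{0,a\}$. The set
\[
H=\{a\in N\mid q(0,0,a)=0\text{ or }q(a,0,0)=0\}
\]
therefore satisfies (1). Put $\sigma(x,y)=q(x,x,q(y,x,x))$. If $x\ne0$ or $y\notin H$, then $\sigma(x,y)=y$ by (P1) and (1). If $x=0$ and $y\in H$, then either $q(y,0,0)=0$, or $q(y,0,0)=y$ and $q(0,0,y)=0$. In both cases $\sigma(0,y)=0$.
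\end{proof}

If $0\notin D$ we take $H=\emptyset$, $q=p$ and $\sigma(x,y)=y$.

\subsection{Reduction to tame relations}

Let $R=\Sol(\cP)\sse D^X$, and let $S_j$ be the support of $g_j$. For $j\in[m]$ put
\[
R_j=\{\ba\in R\mid a_i\ne0\text{ for all }i\in S_j\},\qquad
Z_j=\{i\in X\mid a_i=0\text{ for some }\ba\in R_j\}.
\]
The function $g_j$ vanishes on $R\setminus R_j$, and $Z_j\cap S_j=\emptyset$. Let $\rho_j:D^X\to D^X$ replace $a_i$ by $0$ whenever $i\in Z_j$ and $a_i\in H$, and leave all other entries unchanged. We write $\rho_{j,i}:D\to D$ for its action on coordinate $i$. The maps $\rho_j$ commute with each other and satisfy $\rho_j\circ\rho_j=\rho_j$. Put $M_j=\rho_j(R_j)$.

\begin{lemma}\label{lem:retract}
We have $\rho_j(R)\sse R$ and $M_j\sse R_j$. If $R_j\ne\emptyset$, then $M_j$ is tame. Its operations can be computed, and its extension oracle can be implemented, in polynomial time.
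\end{lemma}

\begin{proof}
For $\bb\in R_j$ the map $\ba\mapsto\sigma(\bb,\ba)$ sends $R$ into $R$. It replaces $a_i$ by $0$ exactly when $b_i=0$ and $a_i\in H$. The composition of these maps over all $\bb\in R_j$ is $\rho_j$, so $\rho_j(R)\sse R$. Since $\rho_j$ does not change the coordinates in $S_j$, also $M_j\sse R_j$.

The relation $R_j$ is the solution set of an instance of $\CSP(\Gm^+)$, so it is invariant under $q$. Hence $M_j$ is closed under the operations $q_i=\rho_{j,i}\circ q$, and each $q_i$ restricts to an operation on $A_i=\pr_iM_j$. If $i\notin Z_j$, then $A_i\sse N$. If $i\in Z_j$, then $A_i\sse D\setminus H$. In both cases $q(x,x,y)=q(y,x,x)=y$ for all $x,y\in A_i$. The map $\rho_{j,i}$ fixes every element of $A_i$. So $q_i$ is Mal'tsev on $A_i$ and inherits (P2) and (P3) from $q$.

The language $\Gm^+$ contains all singletons. By Lemma~\ref{lem:oracle} we therefore have a polynomial time extension oracle for $R_j$, and we can compute $Z_j$ and the $q_i$. A partial tuple $\bt$ extends to $M_j$ if and only if it extends to $R_j$ and each entry $t_i$ is fixed by $\rho_{j,i}$.
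\end{proof}

The relations $M_j$ may be much smaller than $R$. Nevertheless, they suffice for the membership test.

\begin{lemma}\label{lem:cover}
If $f=\sum_jc_jg_j$ vanishes on $M_1\cup\dots\cup M_m$, then it vanishes on $R$.
\end{lemma}

\begin{proof}
Suppose not. Among the tuples $\ba\in R$ with $f(\ba)\ne0$ choose one with the fewest nonzero entries. Let $J=\{j\mid\ba\in R_j\}$. For $j\in J$ we have $\rho_j(\ba)\in M_j$, and so $\rho_j(\ba)\ne\ba$.

For $I\sse J$ let $\rho_I$ be the composition of the maps $\rho_j$, $j\in I$. If $I\ne\emptyset$, then $\rho_I(\ba)$ lies in $R$ and has fewer nonzero entries than $\ba$, so $f$ vanishes on it. Therefore
\[
f(\ba)=\sum_{I\sse J}(-1)^{|I|}f(\rho_I(\ba))=\sum_{j=1}^mc_j\sum_{I\sse J}(-1)^{|I|}g_j(\rho_I(\ba)).
\]
We show that every inner sum is zero. If $j\notin J$, then $\ba$ has a zero entry in $S_j$. So does each $\rho_I(\ba)$, and all summands vanish. If $j\in J$, then $g_j\circ\rho_j=g_j$ because $Z_j\cap S_j=\emptyset$. The summands for $I$ and $I\cup\{j\}$, where $j\notin I$, then cancel. Hence $f(\ba)=0$, a contradiction.
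\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorems~\ref{the:algorithm} and~\ref{the:main}(1)]
For each $j$ with $R_j\ne\emptyset$, let $\zE_j$ denote expectation under the distribution on $M_j$ given by Proposition~\ref{pro:moments}. By that proposition and Lemma~\ref{lem:retract}, the $m\times m$ matrix $G$ with entries
\[
G_{kl}=\sum_{j:\,R_j\ne\emptyset}\zE_j[g_kg_l]
\]
can be computed in polynomial time. For $f=\sum_kc_kg_k$ we have $c^{\mathsf T}Gc=\sum_j\zE_j[f^2]\ge0$. The distributions have full support, so this number is zero exactly when $f$ vanishes on every $M_j$. By Lemma~\ref{lem:cover} and the inclusions $M_j\sse R$, this happens exactly when $f$ vanishes on $R$. As $G$ is positive semidefinite, the required space is its kernel.

To decide $\IMP(\Gm)$, let $g_1,\dots,g_m$ be the monomials of the input polynomial, and test whether its coefficient vector lies in this kernel.
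\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
A univariate polynomial can be replaced by its table of values on $D$, and conversely. So $\IMP^\Pi(\Gm)$ belongs to coNP, and its complexity does not change if we rename the elements of $D$ by distinct primes. After this renaming $D$ is generic and $0\notin D$. The operations described in the corollary are then exactly the punctured Pixley operations, and every product of univariate polynomials is a product function. If $\Gm$ has such a polymorphism, Theorem~\ref{the:algorithm} applies. Otherwise the special case $\IMP(\Gm)$ is coNP-complete by Theorem~\ref{the:main}(2).
\end{proof}

\section{Boolean languages and intermediate problems}\label{sec:boolean}

In this section $D=\{0,1\}$. The quasi-polynomial algorithm rests on the following lemma. It says that a minimal point where $f$ is nonzero is determined by one term of $f$ and logarithmically many further coordinates.

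\begin{lemma}\label{lem:witness}
Let $\cL$ be a family of subsets of a finite set $X$ that is closed under intersection. Suppose also that $U\cup V\in\cL$ whenever $U,V\in\cL$ lie in a common member of $\cL$. For $j\in[m]$ let $P_j,Q_j\sse X$, and let $g_j(U)$ be $1$ if $P_j\sse U$ and $Q_j\cap U=\emptyset$, and $0$ otherwise. Let $f=\sum_jc_jg_j$, and let $W$ be an inclusion-minimal member of $\cL$ with $f(W)\ne0$.

Then there are $j\in[m]$ and $T\sse X$ with $|T|\le\log_2m$ such that $W$ is the least member of $\cL$ containing $P_j\cup T$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_w$ be the maximal members of $\cL$ properly contained in $W$, where possibly $w=0$. The union of two distinct ones belongs to $\cL$ and so equals $W$. Hence the nonempty sets $B_h=W\setminus W_h$ are pairwise disjoint. For $I\sse[w]$ put $W_I=W\setminus\bigcup_{h\in I}B_h$. This set belongs to $\cL$, and $f(W_I)=0$ unless $I=\emptyset$. So for every $A\sse[w]$
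\[
0\ne f(W)=\sum_{j=1}^mc_j\,d_j(A),\qquad\text{where}\quad d_j(A)=\sum_{I\sse A}(-1)^{|I|}g_j(W_I).
\]

Suppose that $d_j(A)\ne0$. Then $P_j\sse W$. Consider an index $h$ with $B_h\cap P_j=\emptyset$. If $B_h$ meets $Q_j$, then $h\in A$, since otherwise every $W_I$ with $I\sse A$ contains $B_h$ and all summands vanish. If $B_h$ does not meet $Q_j$, then $h\notin A$, since otherwise the summands for $I\setminus\{h\}$ and $I\cup\{h\}$ cancel.

Let $r_j$ be the number of indices $h$ with $B_h\cap P_j=\emptyset$. We have shown that $d_j(A)\ne0$ for at most $2^{w-r_j}$ sets $A$. Each of the $2^w$ sets $A$ has $d_j(A)\ne0$ for some $j$. Hence
\[
\sum_{j:\,P_j\sse W}2^{-r_j}\ge1,
\]
and some $j$ with $P_j\sse W$ has $r_j\le\log_2m$. Let $T$ consist of one element from each $B_h$ that is disjoint from $P_j$. Then $P_j\cup T$ is contained in $W$ and in none of the $W_h$. The least member of $\cL$ containing it is therefore $W$.
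\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:boolean}]
(1) The operation $x\wedge y\wedge z$ and the minority operation are punctured Pixley operations. Conversely, suppose that $\Gm$ has a punctured Pixley polymorphism, and apply Lemma~\ref{lem:normal}. If $H=\{1\}$, then $\sigma(x,y)=x\wedge y$. If $H=\emptyset$, then $q$ is Mal'tsev, and $\Gm$ is invariant under the minority operation by Lemma~\ref{lem:post}. Since $\{0,1\}$ is generic, Theorem~\ref{the:main} gives the statement.

(2) Let $(f,\cP)$ be an instance with $n$ variables and $m$ terms. The problem $\CSP(\Gm^+)$ is in P by Theorem~\ref{the:csp}. We may assume that $\cP$ has a solution. In the majority case find any solution $\bo$. In the other case the solutions are closed under $\vee$, and we find the greatest solution $\bo$. Identify a tuple $\ba$ with the set $\{i\mid a_i\ne o_i\}$, and let $\cL$ be the family of sets corresponding to solutions. It contains $\emptyset$.

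The majority operation maps $U,V,\emptyset$ to $U\cap V$, and it maps $U,V,W$ to $U\cup V$ if $U,V\sse W$. With our choice of $\bo$, the operation $x\vee(y\wedge z)$ maps $W,U,V\in\cL$ to $W\cap(U\cup V)$. In both cases $\cL$ satisfies the assumptions of Lemma~\ref{lem:witness}. A monomial with set of variables $S_j$ becomes the function $g_j$ of that lemma, with $P_j=\{i\in S_j\mid o_i=0\}$ and $Q_j=S_j\setminus P_j$.

The algorithm goes through all $j\in[m]$ and all sets $T$ of at most $\log_2m$ variables. Using $\CSP(\Gm^+)$, it checks whether some member of $\cL$ contains $P_j\cup T$. If so, it computes the least such member: a variable belongs to it exactly when no member of $\cL$ contains $P_j\cup T$ and omits that variable. It then evaluates $f$ on the corresponding solution. By Lemma~\ref{lem:witness}, $f\in\I(\cP)$ if and only if all these values are zero. The running time is $(n+1)^{\log_2m}s^{O(1)}=s^{O(\log s)}$.

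Finally, every binary Boolean relation is invariant under the majority operation, while $x\vee y$ is invariant under neither $\wedge$ nor the minority operation. So both bounds apply to 2-SAT and to the vertex cover relation. Under ETH the lower bound excludes membership in P, and the upper bound excludes coNP-completeness.
\end{proof}

If a Boolean language is invariant under none of $\wedge$, $\vee$, majority and minority, then already $\IMP_2(\Gm)$ is coNP-complete \cite{Mas21}. The remaining languages are invariant under $\vee$ but under none of the four operations in Theorem~\ref{the:boolean}. Dual Horn 3-SAT is an example. For these languages Theorem~\ref{the:boolean}(1) gives the lower bound, and we do not know whether the problem is coNP-complete or solvable in quasi-polynomial time.

\end{document}
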